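\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\prot}{prot}
\DeclareMathOperator{\vol}{vol}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dem}{\textnormal{\textsc{DemFairCut}}}
\newcommand{\ind}{\textnormal{\textsc{IndFairCut}}}

\title{Fair Disaster Containment without Tree Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A disaster spreading from one vertex of a network can be contained by deleting edges. Dinitz, Srinivasan, Tsepenekas and Vullikanti asked for cheap cuts that do this fairly, either to demographic groups or to individuals, and derived three approximation guarantees from R\"acke's tree embedding theorem. We give short proofs of all three, citing nothing beyond the basic algorithms for linear programming and minimum cuts. Their bicriteria guarantee follows from thresholding one linear program, which also improves the ratio from $O(\log n\log\gamma/(\epsilon^2 f_{\min}))$ to $1/(\epsilon f_{\min})$. Their two $O(\log n)$-approximations follow together from one pass of ball growing, and the number $\gamma$ of groups may now be logarithmic rather than constant.
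\end{abstract}

\section{Introduction}\label{sec:intro}

Consider an undirected graph $G=(V,E)$ on $n$ vertices, with edge costs $w_e\ge 0$ and a source $s\in V$ from which a disaster spreads. Deleting a \emph{cut} $F\subseteq E$ costs $w(F)=\sum_{e\in F}w_e$, and it \emph{protects} the set $\prot(F)$ of vertices that are left with no path to $s$. Dinitz, Srinivasan, Tsepenekas and Vullikanti \cite{DSTV} proposed two ways of requiring that this protection be shared fairly.

\medskip
\noindent\dem{}: The input includes possibly overlapping groups $V_1,\dots,V_\gamma\subseteq V$, of sizes $n_h=|V_h|$, and fractions $f_1,\dots,f_\gamma\in(0,1]$. We seek a cheapest cut $F$ with $|\prot(F)\cap V_h|\ge f_hn_h$ for all $h\in[\gamma]=\{1,\dots,\gamma\}$. We write $f_{\min}=\min_h f_h$.

\medskip
\noindent\ind{}: The input includes an integer $T\ge0$ and a number $p_v\in[0,1]$ for each $v\ne s$. We seek a random cut $F$, sampleable in polynomial time, such that $|\prot(F)|\ge T$ always and $\Pr[v\in\prot(F)]\ge p_v$ for all $v\ne s$. The quantity to be minimized is the \emph{largest} cost of a cut in the support.

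\medskip
In either problem $\OPT$ denotes the optimal value. We assume that the data are rational and that the instance is feasible, which can be tested on $F=E$. As in \cite{DSTV}, an algorithm for \dem{} is \emph{$(\rho,\alpha)$-bicriteria} if its cut costs at most $\rho\cdot\OPT$ and protects at least $\alpha f_hn_h$ vertices of each $V_h$.

\subsection{Contribution and Outline}

The main results of \cite{DSTV} are three polynomial-time approximation guarantees. We reprove each of them in an equal or stronger form. Throughout, $L=\lceil\ln(n+1)\rceil$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
\hline
Problem & Cost ratio in \cite{DSTV} & Cost ratio here\\
\hline
\dem{}, $\alpha=1$ & $O(\log n)$ for $\gamma=O(1)$ (Thm.~3.2) & $16L+4\gamma+4$ for all $\gamma$ (Thm.~\ref{thm:exact})\\
\dem{}, $\alpha=1-\epsilon$ & $O\big(\frac{\log n\log\gamma}{\epsilon^2f_{\min}}\big)$, randomized (Thm.~3.9) & $\frac{1}{\epsilon f_{\min}}$, deterministic (Thm.~\ref{thm:bicriteria})\\
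\ind{} & $O(\log n)$ (Thm.~4.4) & $16L+8$ (Thm.~\ref{thm:ind})\\
\hline
\end{tabular}
\end{center}

All three proofs in \cite{DSTV} start by passing to trees with R\"acke's theorem \cite{Racke}, which itself rests on optimal tree approximations of metrics. The first continues with a dynamic program. The second uses dependent rounding, a tail bound of Janson, and independent repetition. The third uses an auxiliary cut problem, another dynamic program, discretized costs, and the round-or-cut framework of \cite{AAKZ}. We need none of these ingredients.

In Section~\ref{sec:reduction} we prove a level-set inequality, and then reduce both problems to a knapsack problem whose items are disjoint sets of vertices. \emph{The key point is that a solution that never exceeds its budget also stays within it when we condition on a given vertex being protected.} This is a linear constraint, and it forces every item to cost $O(\OPT)$, so we can afford to round a few fractional items up.

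In Section~\ref{sec:dem} we treat demographic fairness. One extreme point of the knapsack polytope gives the first row of the table. The second row needs only Lemma~\ref{lem:level}, and its proof can be read immediately after that lemma.

In Section~\ref{sec:ind} we treat individual fairness, by taking a random extreme point of the same polytope. The hardness result of \cite{DSTV} is already a direct reduction from \textsc{Set Cover}, and we do not revisit it.

\subsection{Motivating Examples}\label{sec:examples}

Two instances show why the conditioning matters. Let $G$ be a path with unit costs and with $s$ at one end. For demographic fairness, take the single group $V\setminus\{s\}$ and ask that one of its vertices be protected. For individual fairness, take $T=0$ and $p_v=1/(n-1)$ for all $v\neq s$. In both cases $\OPT=1$.

Now delete the first edge with probability $1/(n-1)$. On average this meets all requirements, at a cost of only $1/(n-1)$, so a relaxation that records only these averages is off by a factor of $n-1$. Conditioned on any particular vertex being protected, however, the cost is $1$. Constraint \eqref{lp:cond} below detects this.

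\subsection{Related Work}

The closest work is \cite{DSTV}, to which both problems are due. Without fairness constraints, cutting a prescribed number of vertices off from a source was studied in \cite{ST,HKPS}, and Zhang \cite{Zhang} gave an $O(\log n)$-approximation for the $s$--$t$ version. Duan \cite{Duan} recently considered the case of one group; for general graphs that paper also combines R\"acke's trees with a dynamic program. We know of no earlier proof of the three guarantees above that avoids tree embeddings.

The individual techniques we use are known. Rounding by level sets is the method of Hayrapetyan, Kempe, P\'al and Svitkina \cite{HKPS} for a single size constraint. Theorem~\ref{thm:bicriteria} is their argument, together with the observation that one threshold serves all groups at once. Lemma~\ref{lem:radius} is the region-growing argument of Leighton and Rao \cite{LR} and of Garg, Vazirani and Yannakakis \cite{GVY}. Decomposing at a scale proportional to the LP value of a vertex is in the spirit of the LP separators of Bansal et al.\ \cite{Bansal}. Multiplying a constraint by a variable, as we do in \eqref{lp:cond}, is the basic step of Sherali and Adams \cite{SA}. Finally, choosing centers in decreasing order of fractional coverage and then rounding a small LP over the clusters comes from robust and colorful clustering \cite{HPST,BIPV}; see \cite{BBB} for a related rounding for vertex cover. Our contribution is to combine these so that they replace the tree embedding.

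\section{Reduction to Knapsack Instances}\label{sec:reduction}

For $X\subseteq V\setminus\{s\}$, let $c(X)$ be the least cost of a cut that protects all of $X$. Such a cut is found by one minimum cut computation. If $\delta(X)$ denotes the set of edges between $X$ and $V\setminus X$, then $c(X)\le w(\delta(X))$. For $g:V\to\mathbb{R}$ define the seminorm
\[
\|g\|=\sum_{ab\in E}w_{ab}\,|g(a)-g(b)|,
\]
so that the indicator function of $X$ has $\|\one_X\|=w(\delta(X))$. An upper bound on $\|g\|$ can be written in a linear program (LP) using one extra variable per edge.

\begin{lemma}\label{lem:level}
If $g(s)=0$ and $g\ge\theta>0$ on $X$, then $c(X)\le\|g\|/\theta$.
\end{lemma}

\begin{proof}
For $t\in(0,\theta]$ the set $X_t=\{u:g(u)\ge t\}$ contains $X$ but not $s$, so $\delta(X_t)$ protects $X$. An edge $ab$ belongs to $\delta(X_t)$ only if $t$ lies between $g(a)$ and $g(b)$. Hence $\theta\,c(X)\le\int_0^\theta w(\delta(X_t))\,dt\le\|g\|$.
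\end{proof}

\subsection{A Conditional Relaxation}

We treat the two problems together, by allowing both quotas $T_h$ for the groups and probabilities $p_v$ for the vertices. For \dem{} set $T_h=f_hn_h$ and $p_v=0$. For \ind{} set $\gamma=1$, $V_1=V$ and $T_1=T$.

Fix a number $B\ge0$. The variables of LP$(B)$ are distances $d(u,v)\in[0,1]$ that form a pseudometric on $V$: they are symmetric, vanish for $u=v$, and obey the triangle inequality. With the abbreviations
\[
y_v=d(s,v),\qquad g_v(u)=\tfrac12\big(y_u+y_v-d(u,v)\big),
\]
the remaining constraints are
\begin{align}
&\textstyle\sum_{ab\in E}w_{ab}\,d(a,b)\le B, \label{lp:cost}\\
&\|g_v\|\le B\,y_v &&\forall v\in V, \label{lp:cond}\\
&\textstyle\sum_{u\in V_h}y_u\ge T_h,\qquad y_v\ge p_v &&\forall h\in[\gamma],\ v\ne s. \label{lp:cover}
\end{align}

\begin{lemma}\label{lem:lp}
In polynomial time we can find a number $B\le2\,\OPT$ and a solution of \textup{LP}$(B)$.
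\end{lemma}

\begin{proof}
We first show that LP$(B)$ is feasible whenever $B\ge\OPT$. Let $F$ be an optimal, possibly random, cut and let $S=\prot(F)$. Then $s\notin S$ and $\delta(S)\subseteq F$, so $\|\one_S\|\le B$ always. Set $d(u,v)=\mathbb{E}|\one_S(u)-\one_S(v)|$. This is a pseudometric with $y_v=\Pr[v\in S]$, and taking expectations gives \eqref{lp:cost} and \eqref{lp:cover}. Moreover $g_v(u)=\mathbb{E}[\one_S(v)\one_S(u)]$, and therefore
\[
\|g_v\|\le\mathbb{E}\big[\one_S(v)\,\|\one_S\|\big]\le B\,y_v .
\]

Next, $\OPT$ is the cost of some cut. If $\OPT>0$ and $e$ is the most expensive edge of that cut, then $jw_e\in[\OPT,2\,\OPT]$ for $j=\lceil\OPT/w_e\rceil\le|E|$. It thus suffices to try $B=0$ and all $B=jw_e$ with $e\in E$ and $1\le j\le|E|$, and to keep the smallest feasible value.
\end{proof}

\subsection{Growing the Items}

Fix $B$ and $d$ as in Lemma~\ref{lem:lp}. We repeatedly remove a ball from a set $R$ of remaining vertices. Given $R$ and a center $v\in R$, let $C(r)=\{u\in R:d(v,u)\le r\}$, and let $\beta(r)$ be the cost of the edges between $C(r)$ and $R\setminus C(r)$. Let $\vol(r)$ be $B/n$ plus the sum of $w_{ab}\,d(a,b)$ over the edges of $G[R]$ with at least one endpoint in $C(r)$.

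\begin{algorithm}[ht]
$R\gets V$, $k\gets0$\;
\While{some $v\in R$ has $y_v>0$}{
Take as center a vertex $v\in R$ with the largest $y_v$\;
Find $r\in[0,y_v/2]$ with $y_v\,\beta(r)\le2L\vol(r)$\;
$k\gets k+1$, \ $C_k\gets C(r)$, \ $x_k\gets y_v$, \ $R\gets R\setminus C_k$\;
}
\caption{Ball Growing for LP$(B)$}\label{alg:grow}
\end{algorithm}

\begin{lemma}\label{lem:radius}
The radius required by Algorithm~\ref{alg:grow} exists, and can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $\phi(r)=B/n+\int_0^r\beta(t)\,dt$. An edge $ab$ of $G[R]$ contributes to the integral only if it has an endpoint in $C(r)$, and then it contributes at most $w_{ab}|d(v,a)-d(v,b)|\le w_{ab}\,d(a,b)$. Together with \eqref{lp:cost}, this gives $\phi(r)\le\vol(r)\le B/n+B$. If $B=0$, then $\phi(y_v/2)=0$, so $\beta(r)=0$ for some $r\in[0,y_v/2]$. Otherwise
\[
\int_0^{y_v/2}\frac{\beta(r)}{\vol(r)}\,dr\le\int_0^{y_v/2}\frac{\beta(r)}{\phi(r)}\,dr=\ln\frac{\phi(y_v/2)}{\phi(0)}\le\ln(n+1)\le L,
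\]
so $\beta(r)/\vol(r)\le2L/y_v$ somewhere in the interval. Since $\beta(r)$ and $\vol(r)$ depend only on the set $C(r)$, it is enough to test the radii $r=d(v,u)\le y_v/2$ with $u\in R$.
\end{proof}

\begin{lemma}\label{lem:items}
The sets $C_1,\dots,C_k$ partition $\{u:y_u>0\}$, and they satisfy:
\begin{enumerate}
\item $y_u\le x_i\le1$ for every $i\in[k]$ and $u\in C_i$;
\item $c(C_i)\le2B$ for every $i\in[k]$;
\item $\sum_i x_i\,c(C_i)\le8LB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the center of $C_i$ and let $u\in C_i$. The triangle inequality gives $y_u\ge y_v-d(u,v)>0$. Each ball contains its center, so the algorithm stops, having removed exactly the vertices with $y_u>0$. The choice of centers gives the first property, and also $x_1\ge\dots\ge x_k$.

The same triangle inequality gives $g_v(u)\ge y_v-d(u,v)\ge y_v/2$, while $g_v(s)=0$. By Lemma~\ref{lem:level} and \eqref{lp:cond} we get $c(C_i)\le2\|g_v\|/y_v\le2B$.

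For the third property, let $\beta_i$ and $\vol_i$ be the values of $\beta(r)$ and $\vol(r)$ when $C_i$ is created. An edge lies in at most two of the sets $\delta(C_i)$. If $i$ is the first such index, then the edge is counted in $\beta_i$, and a later index $j$ has $x_j\le x_i$. Therefore
\[
\sum_i x_i\,c(C_i)\le\sum_i x_i\,w(\delta(C_i))\le2\sum_i x_i\beta_i\le4L\sum_i\vol_i .
\]
An edge counted in $\vol_i$ leaves $G[R]$ in that iteration, so it is counted only once. Hence \eqref{lp:cost} gives $\sum_i\vol_i\le kB/n+B\le2B$.
\end{proof}

\subsection{The Knapsack Polytope}

We now regard the sets $C_i$ as items with prices $c(C_i)$, and define
\[
P=\Big\{z\in[0,1]^k:\ \sum_i c(C_i)\,z_i\le8LB,\quad\sum_i|C_i\cap V_h|\,z_i\ge T_h\ \ \forall h\in[\gamma]\Big\}.
\]
For each $i$ fix a cheapest cut protecting $C_i$. For $z\in P$, let $F_z$ be the union of these cuts over all $i$ with $z_i>0$.

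\begin{lemma}\label{lem:knapsack}
The vector $x=(x_1,\dots,x_k)$ lies in $P$. For every extreme point $z$ of $P$, the cut $F_z$ protects at least $T_h$ vertices of each $V_h$, and $w(F_z)\le(16L+4\gamma+4)\OPT$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:items} and \eqref{lp:cover} give $\sum_i|C_i\cap V_h|\,x_i\ge\sum_{u\in V_h}y_u\ge T_h$. With the third property of that lemma, this shows $x\in P$.

The items are disjoint, so $F_z$ protects at least $\sum_{i:z_i>0}|C_i\cap V_h|\ge T_h$ vertices of $V_h$. An extreme point has $k$ linearly independent tight constraints, and all but at most $\gamma+1$ of them have the form $z_i=0$ or $z_i=1$. Thus at most $\gamma+1$ coordinates of $z$ are fractional. The corresponding items cost at most $2B$ each, and the items with $z_i=1$ cost at most $8LB$ in total. So $w(F_z)\le(8L+2\gamma+2)B$, and $B\le2\,\OPT$.
\end{proof}

\section{Achieving Demographic Fairness}\label{sec:dem}

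We give two algorithms for \dem{}. The first meets all quotas in full, and is best suited to few groups. The second relaxes the quotas slightly, and its ratio depends on neither $n$ nor $\gamma$.

\subsection{Meeting the Quotas in Full}

Compute any extreme point $z$ of $P$ by linear programming, and output $F_z$. Lemma~\ref{lem:knapsack} gives the following.

\begin{theorem}\label{thm:exact}
\dem{} has a deterministic $(16L+4\gamma+4)$-approximation algorithm whose running time is polynomial in the input size, for arbitrary $\gamma$. In particular, the ratio is $O(\log n)$ whenever $\gamma=O(\log n)$.
\end{theorem}

For fixed $\gamma$, the constant in $O(\log n)$ can be taken independent of $\gamma$, as it is in \cite{DSTV}. Indeed, either $\gamma\le L$, or $n<e^\gamma$ is bounded and exhaustive search applies.

\subsection{A Bicriteria Algorithm for Any Number of Groups}

Here we use nothing from Section~\ref{sec:reduction} after Lemma~\ref{lem:level}. Solve the linear program
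\begin{equation}\label{lp:simple}
\min\Big\{\|y\|:\ y\in[0,1]^V,\quad y_s=0,\quad\sum_{v\in V_h}y_v\ge f_hn_h\ \ \forall h\in[\gamma]\Big\},
\end{equation}
and output a cheapest cut protecting $X=\{v:y_v\ge\epsilon f_{\min}\}$.

\begin{theorem}\label{thm:bicriteria}
For every $\epsilon\in(0,1)$ and arbitrary $\gamma$, this is a deterministic polynomial-time $\big(\frac{1}{\epsilon f_{\min}},\,1-\epsilon\big)$-bicriteria algorithm for \dem{}.
\end{theorem}

\begin{proof}
If $F$ is an optimal cut and $S=\prot(F)$, then $\one_S$ is feasible for \eqref{lp:simple} and $\delta(S)\subseteq F$. Hence $\|y\|\le\OPT$, and Lemma~\ref{lem:level} gives $c(X)\le\OPT/(\epsilon f_{\min})$. For each $h$ we have $y_v\le1$ on $X$ and $y_v<\epsilon f_h$ outside $X$, so
\[
f_hn_h\le\sum_{v\in V_h}y_v\le|X\cap V_h|+\epsilon f_hn_h .
\]
Thus at least $(1-\epsilon)f_hn_h$ vertices of $V_h$ are protected.
\end{proof}

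\section{Achieving Individual Fairness}\label{sec:ind}

Given an instance of \ind{}, construct $P$ and $x$ as in Section~\ref{sec:reduction}, with $\gamma=1$. We use the algorithmic form of Carath\'eodory's theorem \cite[Section~6.5]{GLS}: a rational point of a polytope in $\mathbb{R}^k$ given by rational inequalities can be written, in polynomial time, as a convex combination of at most $k+1$ extreme points. Write $x=\sum_j\lambda_jz^j$ in this way, and output $F=F_{z^j}$ with probability $\lambda_j$.

\begin{theorem}\label{thm:ind}
For any instance of \ind{}, one can compute in deterministic polynomial time an explicit distribution over at most $n$ cuts with the following properties. Each of the cuts protects at least $T$ vertices and costs at most $(16L+8)\OPT=O(\log n)\cdot\OPT$, and each $v\ne s$ is protected with probability at least $p_v$.
\end{theorem}

\begin{proof}
The items are nonempty disjoint subsets of $V\setminus\{s\}$, so there are at most $k+1\le n$ cuts. Lemma~\ref{lem:knapsack} gives the bounds on the cost and coverage of each one. A vertex $v\ne s$ that lies in no item has $p_v\le y_v=0$. For $v\in C_i$, Lemma~\ref{lem:items} and \eqref{lp:cover} give
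\[
\Pr[v\in\prot(F)]\ge\sum_{j:\,z^j_i>0}\lambda_j\ge\sum_j\lambda_jz^j_i=x_i\ge y_v\ge p_v .\qedhere
\]
\end{proof}

The same proof applies when group quotas and individual probabilities are imposed simultaneously. Every cut in the support then meets all $\gamma$ quotas, and the ratio is $16L+4\gamma+4$.

\end{document}
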